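\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}

\title[Boundedness of K-semistable pairs of Maeda type]{A direct proof of boundedness for K-semistable log Fano pairs of Maeda type}
\author{Claude}
\date{Autonomous unpublished manuscript}

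\begin{document}

\begin{abstract}
Loginov and Zhou deduced from the BAB theorem that K-semistable log Fano pairs of Maeda type are log bounded in each dimension. We give a short proof from Kawamata--Viehweg vanishing, with explicit bounds. We also simplify the proof of their second boundedness theorem, which concerns anticanonical boundaries.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this article are defined over $\bC$.

A \emph{log Fano manifold} $(X,D)$ consists of a smooth projective variety $X$ and a reduced simple normal crossing divisor $D=\sum_iD_i$ such that $-K_X-D$ is ample. If $\Delta=\sum_ic_iD_i$ has coefficients in $[0,1)\cap\bQ$ and $-K_X-\Delta$ is also ample, then $(X,\Delta)$ is a \emph{log Fano pair of Maeda type}. The name, due to Fujita \cite{Fuj20}, refers to Maeda's classification in dimension at most three \cite{Mae86}.

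Log Fano manifolds are already unbounded in dimension two. K-semistability was shown to restore boundedness by Fujita \cite{Fuj20} for surfaces, and by Loginov \cite{Log21} for threefolds with reducible boundary. Loginov and Zhou then settled the general case \cite[Theorem 1.2]{LZ24}. Our main purpose is to give a simpler proof of their theorem, which also makes it effective.

\begin{theorem}\label{thm: main1}{\rm (= Theorem \ref{thm: maeda})}
In each dimension $d$, the K-semistable log Fano pairs $(X,\sum_ic_iD_i)$ of Maeda type form a log bounded set. More precisely, put $D=\sum_iD_i$ and $q=d((4d)^d+1)$. Then $H=-q(K_X+D)$ is very ample, and
$$H^d\leq q^d(d+1)^d,\qquad D\cdot H^{d-1}\leq q^d(d+1)^{d+1}.$$
\end{theorem}

The proof in \cite{LZ24} bounds the $c_i$ away from $1$ and then applies Birkar's solution of the BAB conjecture \cite{Bir19,Bir21}. One can also bound $X$ by the extension of Jiang's theorem \cite{Jia20} to arbitrary boundaries, stated in \cite[Section 2]{LiuZ24}, which again rests on Birkar's work.

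We use instead that $M=-K_X-D$ is an ample \emph{Cartier} divisor. Its volume is at most that of $-K_X-\Delta$, and K-semistability, tested on the blow-up of one point, bounds the latter by $(d+1)^d$. Since a fixed multiple of $M$ is very ample, $X$ has a projective embedding of bounded degree.

Both ingredients are known. The volume bound is Fujita's \cite{Fuj18}, and the existence of a uniform very ample multiple follows from Koll\'ar's work \cite{Kol93}. We prove both in full, so that no difficulty is left inside a citation. For the second we adapt the method of Siu \cite{Siu96} and Demailly \cite{Dem96}; in our situation a single multiplier ideal replaces their inductive constructions. Apart from resolution of singularities and Chow varieties, the only substantial input is Kawamata--Viehweg vanishing. We need no minimal model program, complements, alpha invariant, or boundedness theorem for Fano varieties.

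The paper \cite{LZ24} contains a second, independent boundedness theorem. For positive integers $d,k,I$ and a real number $v>0$, let $\mE(d,k,v,I)$ consist of the pairs $(X,\sum_{i=1}^kD_i)$ such that:
\begin{enumerate}
\item $X$ is a $d$-dimensional Fano variety with $(-K_X)^d\geq v$;
\item each $D_i$ is a $\bQ$-divisor with $ID_i\in|-IK_X|$;
\item $(X,\sum_ic_iD_i)$ is K-semistable for some rational $c_i\geq0$ with $\sum_ic_i<1$.
\end{enumerate}

\begin{theorem}\label{thm: main2}{\rm (= Theorem \ref{thm: anticanonical})}
The pairs in $\mE(d,k,v,I)$ form a log bounded set.
\end{theorem}

With $(-K_X)^d=v$ this is \cite[Theorem 1.3]{LZ24}, and the case $k=1$ goes back to \cite{Zho23}. Like Loginov and Zhou, we bound $\alpha(X)$ from below using \cite{HMX14} and conclude by Jiang's theorem, so this second proof is not elementary. However, our lower bound dispenses with boundedness of complements \cite{Bir19}, openness of K-semistability \cite{BLX22}, and optimal destabilizing degenerations \cite{LXZ22}. They are replaced by Bertini's theorem and one run of the minimal model program.

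\section{Preliminaries}

We follow \cite{KM98} for singularities of pairs. A \emph{klt log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\bQ$-divisor, such that $-K_X-\Delta$ is ample. Points are always closed points.

\subsection{K-stability}

Let $(X,\Delta)$ be a klt log Fano pair of dimension $d$, and put $L=-K_X-\Delta$. For a prime divisor $E$ on a resolution $f\colon Y\to X$, write $A_{(X,\Delta)}(E)$ for its log discrepancy, and set
$$S_{(X,\Delta)}(E)=\frac{1}{L^d}\int_0^\infty\vol(f^*L-tE)\,{\rm d}t.$$
As in \cite{LZ24}, we take the valuative criterion of \cite{Fuj19,Li17} as the definition.

\begin{definition}
A klt log Fano pair $(X,\Delta)$ is \emph{K-semistable} if $A_{(X,\Delta)}(E)\geq S_{(X,\Delta)}(E)$ for every such $E$.
\end{definition}

\subsection{Multiplier ideals}

Let $(X,\Delta)$ be a klt pair with $X$ smooth and projective of dimension $d$, and let $\ka\subset\mO_X$ be a nonzero ideal. Choose a log resolution $f\colon Y\to X$ of $\Delta$ and $\ka$, and write $\ka\mO_Y=\mO_Y(-F)$. The multiplier ideal
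$$\mJ=\mJ(\Delta,\ka^{1/2})=f_*\mO_Y\big(K_{Y/X}-\lfloor f^*\Delta+\tfrac12F\rfloor\big)\subset\mO_X$$
does not depend on $f$. We need three standard properties (see \cite[Chapter 9]{Laz04}).
\begin{enumerate}
\item[(J1)] $\ka\subset\mJ$.
\item[(J2)] $\ord_x\mJ\geq\lfloor\frac12\ord_x\ka\rfloor-d+1$ for every $x\in X$.
\item[(J3)] If $P$ is Cartier and $Q=f^*(P-K_X-\Delta)-\frac12F$ is nef and big, then $H^i(X,\mJ(P))=0$ for all $i>0$.
\end{enumerate}
Indeed, (J1) holds because $K_{Y/X}-\lfloor f^*\Delta\rfloor\geq0$ for a klt pair. For (J2), read off the coefficient of the exceptional divisor of the blow-up of $x$. Property (J3) is Nadel vanishing: apply Kawamata--Viehweg vanishing to $K_Y+\lceil Q\rceil$, both on $Y$ and relative to $f$.

\subsection{Boundedness}

Consider a set of couples $(X,\Delta)$, with $X$ normal projective and $\Delta$ an effective $\bQ$-divisor. It is \emph{log bounded} if all the couples $(X,\red\Delta)$ occur, up to isomorphism, as fibers of one projective family of couples over a base of finite type. Here $\red\Delta$ is the reduced divisor with the same support as $\Delta$. Taking $\Delta=0$ gives the notion of a \emph{bounded} set of varieties. The following facts are classical.

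\begin{lemma}\label{lem: degree}
Let $H$ denote a very ample divisor on a normal projective variety $X$ of dimension $d$.
\begin{enumerate}
\item We have $-K_X\cdot H^{d-1}\leq(d+1)H^d$.
\item For fixed positive integers $d$ and $V$, the couples $(X,\Delta)$ admitting such an $H$ with $H^d\leq V$ and $\red\Delta\cdot H^{d-1}\leq V$ form a log bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
Intersecting $d-1$ general members of $|H|$ gives a smooth connected curve in the smooth locus of $X$. By adjunction, $(K_X+(d-1)H)\cdot H^{d-1}\geq-2\geq-2H^d$, which is (1).

A variety of dimension $d$ and degree at most $V$ spans a linear space of dimension less than $V+d$. So in (2), both $X$ and $\red\Delta$ are reduced cycles of degree at most $V$ in $\bP^{V+d}$. Such cycles are parametrized by finitely many Chow varieties \cite[Section I.3]{Kol96}, and containment of one in the other is a closed condition.
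\end{proof}

\section{Boundedness I}

This section proves Theorem \ref{thm: main1}. K-stability enters only through the next lemma, whose proof is Fujita's \cite{Fuj18}.

\begin{lemma}\label{lem: volume}
If $(X,\Delta)$ is a K-semistable log Fano pair of dimension $d$, then $(-K_X-\Delta)^d\leq(d+1)^d$.
\end{lemma}

\begin{proof}
Put $L=-K_X-\Delta$ and $w=(L^d)^{1/d}$. Let $f$ be the blow-up of a smooth point $x$ outside the support of $\Delta$, with exceptional divisor $E$. Vanishing to order at least $mt$ at $x$ imposes at most $(mt)^d/d!+O(m^{d-1})$ linear conditions on sections of $mL$. Hence $\vol(f^*L-tE)\geq w^d-t^d$, and
\[
d=A_{(X,\Delta)}(E)\geq S_{(X,\Delta)}(E)\geq\frac1{w^d}\int_0^w(w^d-t^d)\,{\rm d}t=\frac{d}{d+1}\,w.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: very ample}
Let $(X,\Delta)$ be a klt log Fano pair with $X$ smooth of dimension $d$, and let $M$ be an ample Cartier divisor on $X$. Put $N=(4d)^d$ and $q=d(N+1)$. Then $qM$ is very ample.
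\end{lemma}

\begin{proof}
A nonconstant polynomial of degree at most $d$ takes each value at most $d$ times. Since $q+1>d(N+1)$, we have:
\begin{enumerate}
\item[$(*)$] a polynomial of degree at most $d$ whose values at $q,q+1,\dots,2q$ all lie in $\{0,1,\dots,N\}$ is constant.
\end{enumerate}
Below, $m$ runs over the integers from $q$ to $2q$. As $mM-K_X-\Delta$ is ample, Kawamata--Viehweg vanishing gives $h^0(X,mM)=\chi(X,mM)$.

Fix $x,y\in X$, possibly equal, and put $\kn=\km_x\km_y$. To separate points and tangent vectors, we must show that $H^0(X,qM)$ surjects onto $H^0(X,(\mO_X/\kn)(qM))$.

\medskip

\textit{Step 1}. We construct a multiplier ideal contained in $\kn$. The colength of $\kn^{2d}$ is at most $2(2d)^d$ if $x\neq y$, and at most $(4d)^d$ if $x=y$. So the subspace
$$V_m=H^0(X,\kn^{2d}(mM))\subset H^0(X,mM)$$
has codimension at most $N$. Applying $(*)$ to the nonconstant polynomial $\chi(X,mM)$, we see that some $V_m$ is nonzero. Let $\ka\neq0$ be the sum of the base ideals of $V_q,\dots,V_{2q}$, and put $\mJ=\mJ(\Delta,\ka^{1/2})$. Then
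$$\ka\subset\mJ\subset\kn.$$
The first inclusion is (J1). For the second, let $e\in\{1,2\}$ be the order of $\kn$ at $x$. Since $\ka\subset\kn^{2d}$, property (J2) gives $\ord_x\mJ\geq de-d+1\geq e$, and the same holds at $y$.

\medskip

\textit{Step 2}. We show that $\mJ(mM)$ has no higher cohomology. Take a log resolution $f\colon Y\to X$ of $\Delta$ and $\ka$, with $\ka\mO_Y=\mO_Y(-F)$. The definition of $\ka$ gives a surjection
$$\bigoplus_{j=q}^{2q}V_j\otimes\mO_Y\big((2q-j)f^*M\big)\longrightarrow\mO_Y(2qf^*M-F).$$
Its source is a direct sum of nef line bundles, so $2qf^*M-F$ is nef. Therefore
$$f^*(mM-K_X-\Delta)-\tfrac12F=f^*\big((m-q)M-K_X-\Delta\big)+\tfrac12(2qf^*M-F)$$
is nef and big, and (J3) applies.

\medskip

\textit{Step 3}. Let $Z\subset X$ be the subscheme defined by $\mJ$. By Step 2,
$$\chi(Z,\mO_Z(mM))=h^0(X,mM)-h^0(X,\mJ(mM)).$$
This integer lies between $0$ and $N$, because $\ka\subset\mJ$ implies $V_m\subset H^0(X,\mJ(mM))$. By $(*)$, the Hilbert polynomial of $Z$ with respect to the ample divisor $M$ is constant, so $Z$ is finite. Now both maps
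$$H^0(X,qM)\longrightarrow H^0(Z,\mO_Z(qM))\longrightarrow H^0(X,(\mO_X/\kn)(qM))$$
are surjective: the first by Step 2, and the second because $Z$ is finite and $\mJ\subset\kn$.
\end{proof}

\begin{theorem}\label{thm: maeda}
Let $(X,\Delta=\sum_ic_iD_i)$ be a K-semistable log Fano pair of Maeda type of dimension $d$. Put $D=\sum_iD_i$ and $q=d((4d)^d+1)$. Then $H=-q(K_X+D)$ is very ample, and
$$H^d\leq q^d(d+1)^d,\qquad D\cdot H^{d-1}\leq q^d(d+1)^{d+1}.$$
In particular, for fixed $d$, both the pairs $(X,D)$ and the pairs $(X,\Delta)$ are log bounded.
\end{theorem}

\begin{proof}
The divisor $M=-K_X-D$ is ample and Cartier, so $H=qM$ is very ample by Lemma \ref{lem: very ample}. Since $D-\Delta$ is effective, Lemma \ref{lem: volume} gives
$$M^d=\vol(M)\leq\vol(M+D-\Delta)=(-K_X-\Delta)^d\leq(d+1)^d.$$
This is the bound on $H^d$. By the ampleness of $M$ and Lemma \ref{lem: degree}(1),
$$\red\Delta\cdot H^{d-1}\leq D\cdot H^{d-1}<-K_X\cdot H^{d-1}\leq(d+1)H^d.$$
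Log boundedness follows from Lemma \ref{lem: degree}(2).
\end{proof}

\begin{remark}
For any log Fano manifold $(X,D)$, the pair $(X,(1-\eta)D)$ is klt log Fano for small rational $\eta>0$, so Lemma \ref{lem: very ample} applies with no stability assumption. Thus log Fano manifolds of fixed dimension are log bounded as soon as $(-K_X-D)^d$ is bounded above. In the standard unbounded example, the Hirzebruch surface $\mathbb{F}_n$ with its negative section, this number is $n+4$.
\end{remark}

\section{Boundedness II}

We turn to Theorem \ref{thm: main2}; nothing in this section is needed for Theorem \ref{thm: main1}. For a klt log Fano pair, $\alpha(X,\Delta)$ is the infimum of the log canonical thresholds of the effective divisors $\Gamma\sim_\bQ-K_X-\Delta$ with respect to $(X,\Delta)$. We use the following published results.
\begin{enumerate}
\item[(A)] A K-semistable log Fano pair of dimension $d$ has $\alpha\geq\frac1{d+1}$ \cite[Theorem A]{BJ20}.
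\item[(B)] Given $d$ and $v,\alpha_0>0$, the klt Fano varieties of dimension $d$ with $(-K_X)^d\geq v$ and $\alpha(X)\geq\alpha_0$ are bounded \cite{Jia20}.
\item[(C)] Let $E$ be a prime divisor over a klt log Fano pair $(X,\Delta)$, with log discrepancy less than $1$. There is a projective birational morphism $Y\to X$, with $Y$ $\bQ$-factorial, such that $E$ is a divisor on $Y$ and no other divisor is exceptional. The variety $Y$ is of Fano type, so one can run a terminating MMP for any divisor on it \cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}.
\item[(D)] In fixed dimension, and with all coefficients in a fixed DCC set, log canonical thresholds satisfy the ACC, and the coefficients of numerically trivial projective lc pairs lie in a finite set \cite[Theorems 1.1 and 1.5]{HMX14}.
\end{enumerate}

\begin{lemma}\label{lem: acc}
There is a rational number $\epsilon=\epsilon(d,I)\in(0,1)$ with the following property. Let $(Y,\Sigma+sB)$ be a projective lc pair of dimension at most $d$, where $\Sigma$ and $IB$ are effective integral divisors and $1-\epsilon\leq s<1$.
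\begin{enumerate}
\item If $B$ is $\bQ$-Cartier, then $(Y,\Sigma+B)$ is lc.
\item If $K_Y+\Sigma+sB\equiv0$, then $B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D), the thresholds of $B$ with respect to $(Y,\Sigma)$ do not accumulate at $1$ from below, which gives (1). If (2) failed for every $\epsilon$, there would be counterexamples with $s=s_j$ strictly increasing to $1$. Their nonzero coefficients would be $1$ or $s_jl/I$, with $l$ an integer and $1\leq l\leq I/s_1$. As $B\neq0$ in each of them, these coefficients would form an infinite DCC set, contrary to (D).
\end{proof}

The next proof uses a familiar device from the theory of complements: extract a divisor, run an MMP, and apply the ACC. Compare \cite{Bir19} and \cite[Theorem 3.10]{ZZ19}.

\begin{lemma}\label{lem: segment}
Let $X$ be a klt Fano variety of dimension $d$. Let $B\sim_\bQ-K_X$ and $G\sim_\bQ-\frac1{d+2}K_X$ be effective, with $IB$ integral, and put $\Theta_s=sB+(1-s)G$. If $(X,\Theta_c)$ is klt for some rational $c\in[0,1)$, then $(X,\epsilon G)$ is klt, where $\epsilon=\epsilon(d,I)$.
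\end{lemma}

\begin{proof}
Suppose that $(X,\epsilon G)$ is not klt. Then $(X,\Theta_s)$ is not klt for any $s\in[0,1-\epsilon]$. So there are a rational $t\in[1-\epsilon,c)$ and a prime divisor $E$ over $X$ such that $(X,\Theta_t)$ is lc and $A_{(X,\Theta_t)}(E)=0$. The affine function $s\mapsto A_{(X,\Theta_s)}(E)$ vanishes at $t$ and is positive at $c$. Hence its value $a=A_{(X,B)}(E)$ at $1$ is positive.

Apply (C) to $(X,\Theta_s)$, with $s$ slightly larger than $t$, to obtain $f\colon Y\to X$. Let $B_Y$ be the strict transform of $B$, with the component $E$ removed if it occurs. Since $-K_X-\Theta_t$ is ample, there is an effective $\Omega\sim_\bQ-K_X-\Theta_t$ with $(X,\Theta_t+\Omega)$ lc. Pulling back $K_X+\Theta_t+\Omega$ and $K_X+B$ gives
\begin{equation}\label{eq: two}
K_Y+E+tB_Y+R\sim_\bQ0,\qquad K_Y+E+B_Y\sim_\bQ aE,
\end{equation}
where $R\geq0$ and $(Y,E+tB_Y+R)$ is lc.

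As $-E$ is not pseudo-effective, a $(-E)$-MMP ends with a Mori fiber space $Y'\to Z$. Write $E',B',R'$ for the pushforwards of $E,B_Y,R$; then $E'$ is ample over $Z$. The relations \eqref{eq: two} persist on $Y'$, and by the first of them $(Y',E'+tB'+R')$ is still lc. Since $Y'$ is $\bQ$-factorial, Lemma \ref{lem: acc}(1) shows that $(Y',E'+B')$ is lc.

We have $\rho(Y'/Z)=1$ and $R'\geq0$. By \eqref{eq: two}, the degree of $K_{Y'}+E'+sB'$ on the contracted ray is therefore nonpositive at $s=t$ and positive at $s=1$. Thus $B'$ is ample over $Z$, and this degree vanishes for some $s\in[t,1)$. The restriction of $(Y',E'+sB')$ to a general fiber contradicts Lemma \ref{lem: acc}(2).
\end{proof}

\begin{theorem}\label{thm: anticanonical}
Every $(X,\sum_iD_i)\in\mE(d,k,v,I)$ satisfies $\alpha(X)\geq\epsilon(d,I)/(d+2)$, and these pairs form a log bounded set.
\end{theorem}

\begin{proof}
Choose $\Delta=\sum_ic_iD_i$ with $(X,\Delta)$ K-semistable and $c=\sum_ic_i<1$. In particular $X$ is klt. Let $\Gamma\sim_\bQ-K_X$ be effective and put $G=\frac1{d+2}\Gamma$. Since $(1-c)\Gamma\sim_\bQ-K_X-\Delta$, the pair $(X,\Delta+(1-c)G)$ is klt by (A).

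We claim that it remains klt when $\Delta$ is replaced by $cB$, where $IB$ is a general member of $|-IK_X|$. Take a log resolution $g$ of $X$, $G$ and this linear system, so that $g^*|-IK_X|=\Lambda+\Phi$ with $\Lambda$ free and $\Phi$ a fixed $\bQ$-divisor. Then
$$g^*\Delta\geq\tfrac cI\Phi,\qquad g^*(cB)=\tfrac cI\Phi+\tfrac cIP,$$
where $P$ is a general member of $\Lambda$. As $c/I<1$, the claim follows from Bertini's theorem.

By Lemma \ref{lem: segment}, $(X,\frac{\epsilon}{d+2}\Gamma)$ is klt. Since $\Gamma$ was arbitrary, $\alpha(X)\geq\epsilon/(d+2)$. By (B), $X$ carries a very ample divisor $H$ with $H^d$ bounded in terms of $d,v,I$. Finally, Lemma \ref{lem: degree}(1) gives
$$\red\Big(\sum_iD_i\Big)\cdot H^{d-1}\leq I\sum_iD_i\cdot H^{d-1}\leq kI(d+1)H^d,$$
and Lemma \ref{lem: degree}(2) applies.
\end{proof}

\end{document}
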